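\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\epsilon}{\varepsilon}

\title{Recurrence and Sharp Quantitative Agreement Theorems on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Aumann's \cite{Au76} Agreement Theorem, two individuals with a common prior who always know each other's posteriors must agree. We consider a network in which each individual knows, exactly or approximately, a weighted average of the posteriors of her neighbors. We show that exact knowledge forces agreement if and only if the random walk on the network is recurrent. Thus individuals can agree to disagree on $\Z^3$, but not on $\Z^2$. For every reversible network, finite or infinite, and every degree of approximation, we determine the largest possible disagreement between any two individuals up to universal constants. We also characterize when noisy communication leads to exact consensus, and find the optimal bound on the number of rounds. The results hold on general probability spaces.
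\end{abstract}

\section{Introduction}

Aumann's \cite{Au76} Agreement Theorem has been carried from pairs of individuals to societies in two ways. In the first, which builds on the dialogues of Geanakoplos and Polemarchakis~\cite{GePo82} and Nielsen~\cite{Ni84}, individuals observe each of their neighbors separately, and agreement spreads from link to link (Parikh and Krasucki~\cite{PaKr90}, Gale and Kariv~\cite{GaKa03}, Rosenberg et al.~\cite{RoSoVi09}, Mossel et al.~\cite{MoSlTa15}). In the second, everyone observes the same aggregate of all opinions, such as a poll or a price (McKelvey and Page~\cite{McPa86}, Nielsen et al.~\cite{NiBr90}). In both, a connected society agrees whatever its shape.

Pawlowitsch, Schrott and Toneian~\cite{PaScTo26} ask how much agreement remains when knowledge is approximate or communication is noisy. For two individuals who are $\epsilon$-informed about each other's posteriors of a random variable $X$, they bound the mean squared disagreement by $2\sqrt{\epsilon\Var(X)}$. They obtain the same bound for the limit of a dialogue with noise of variance $\epsilon$.

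We study this question in a model that contains both their setting and that of a common poll. A stochastic matrix $W$ describes who listens to whom, and individual $i$ is informed about the average of the posteriors with weights $W_{ij}$. Here the shape of the society matters, and it enters through the random walk with transition matrix $W$. For static information, we prove the following results:

\begin{itemize}
\item[(1)] Knowledge of local averages forces agreement, for all information structures, if and only if the walk is recurrent. On every transient network there is an event about which every individual knows her local average exactly, and yet no two individuals agree (Theorem~\ref{theo:dichotomy}).

\item[(2)] If $W$ is reversible, $\Var(X)=1$, and each individual is $\epsilon$-informed about her local average, then the largest possible mean squared disagreement between $u$ and $v$ lies between $q/33$ and $5q/2$. Here $q$ is the probability that the walk, killed at rate $\sqrt\epsilon$, fails to go from $u$ to $v$ and back (Theorem~\ref{theo:main}).
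\end{itemize}

The second result makes the dichotomy visible in finite societies. On two-dimensional grids, approximate knowledge implies approximate agreement between neighbors, uniformly in the size of the grid. On three-dimensional grids it does not (Example~\ref{ex:lattice}).

For dialogues in which the local average is heard in round $t$ with unbiased noise of variance at most $s_t^2$, we prove the following:

\begin{itemize}
\item[(3)] All such dialogues end in \emph{exact} consensus if and only if the walk is recurrent and $\sum_t s_t^{-2}=\infty$ (Theorem~\ref{theo:consensus}). In particular, in the noisy dialogue of~\cite{PaScTo26}, independent noise of any fixed variance leaves no disagreement in the limit.

\item[(4)] On a finite network with noise variance $s^2$ and $\Var(X)\le1$, the root mean squared disagreement between neighbors exceeds $\alpha$ in at most $4(\alpha^2+s^2)/\alpha^4$ rounds, whatever the number of individuals. This is optimal up to a constant, already for two individuals (Theorem~\ref{theo:rate} and Proposition~\ref{prop:slow}).
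\end{itemize}

Several ingredients have predecessors. The proof of Nielsen et al.~\cite{NiBr90} rests on the orthogonality of forecast errors to a known aggregate. Aaronson~\cite{Aa05} bounds the length of a dialogue by the decrease of mean squared error. He obtains $O(\alpha^{-2})$ rounds for exact messages and for noise of order $\alpha$, and (4) extends this to all noise levels. Vives~\cite{Vi93} shows in a Gaussian model that learning from a noisy aggregate is slow, and Koessler~\cite{Ko01} studies consensus when messages can be lost. Golub and Morris~\cite{GoMo20} use Markov chains to analyze iterated average expectations on networks.

Our starting point is that, when local averages are known, the mean squared error is a subharmonic function on the network, and its Laplacian is the local disagreement. Section~2 derives this identity. Section~3 turns it into the upper bounds, and constructs the matching examples by solving it as a nonlinear equation. Section~4 treats dialogues.

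\section{Preliminaries: knowledge of a local average}

\subsection{The basic setup}

All random variables are defined on a probability space $(\Omega,\mathcal F,\P)$, all $\sigma$-algebras are complete, and $\|\cdot\|$ is the norm of $L_2(\Omega)$.

\begin{definition}
A \emph{network} is an irreducible stochastic matrix $W=(W_{ij})$ on a finite or countable set $I$ of at least two individuals. It is \emph{recurrent} or \emph{transient} if the corresponding Markov chain is. It is \emph{reversible} if there are numbers $c_i>0$ with $c_iW_{ij}=c_jW_{ji}$ for all $i,j$.
\end{definition}

For instance, giving equal weight to all neighbors in a connected, locally finite, undirected graph defines a reversible network.

\begin{definition}
An \emph{information structure} consists of $X\in L_2(\Omega)$, with $V:=\Var(X)>0$, and $\sigma$-algebras $(\G_i)_{i\in I}$. The \emph{posterior} and the \emph{local average} of individual $i$ are
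\[
X_i:=\E[X|\G_i],\qquad M_i:=\sum_j W_{ij}X_j,
\]
where the series converges in $L_2(\Omega)$. The structure is \emph{$\epsilon$-informed} if $\E[\Var(M_i|\G_i)]\le\epsilon$ for all $i$.
\end{definition}

\begin{remark}
A structure is $0$-informed when each $M_i$ is $\G_i$-measurable. For two individuals with $W_{12}=W_{21}=1$, it is $\epsilon$-informed when both posteriors are $\epsilon$-common information in the sense of~\cite{PaScTo26}. For $W_{ij}=1/|I|$ and $\epsilon=0$, the average opinion is common knowledge, as in~\cite{McPa86,NiBr90}.
\end{remark}

We attach three numbers to each individual:
\[
e_i:=\|X-X_i\|^2,\qquad D_i:=\sum_jW_{ij}\|X_i-X_j\|^2,\qquad \gamma_i:=\E[(X-X_i)M_i].
\]
They are her error, her disagreement with her neighbors, and the covariance of her forecast error with her local average.

\begin{lemma}\label{lemma:identity}
Every information structure satisfies
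\begin{equation}\label{eq:identity}
We-e=D-2\gamma .
\end{equation}
Moreover, $e_i\le V$, $\|X_i-X_j\|^2\le V$, and $\gamma_i^2\le e_i\,\E[\Var(M_i|\G_i)]$.
\end{lemma}

\begin{proof}
As $X-X_i$ is orthogonal to $X_i$,
\[
e_j=\|(X-X_i)-(X_j-X_i)\|^2=e_i-2\E[(X-X_i)X_j]+\|X_j-X_i\|^2 .
\]
Averaging with weights $W_{ij}$ gives~\eqref{eq:identity}. For the bounds, assume $\E[X]=0$. Then $e_i\le\|X\|^2=V$ and $\|X_i-X/2\|=\sqrt V/2$, so that $\|X_i-X_j\|\le\sqrt V$. Finally, $\gamma_i=\E[(X-X_i)(M_i-\E[M_i|\G_i])]$, and the Cauchy--Schwarz inequality applies.
\end{proof}

\subsection{The killed random walk}

Fix $\lambda\ge0$ and put $\beta:=1/(1+\lambda)$. The \emph{walk killed at rate $\lambda$} moves from $i$ to $j$ with probability $\beta W_{ij}$ and dies with probability $1-\beta$. Let $F(i,j)$ be the probability that it visits $j$ when started at $i$, with $F(i,i)=1$.

\begin{definition}
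For distinct $u,v\in I$, the probability of a \emph{failed round trip} is
\[
q_\lambda(u,v):=1-F(u,v)F(v,u).
\]
\end{definition}

For bounded functions $f$ on $I$, we write
\[
Lf:=(1+\lambda)f-Wf,\qquad \Gamma f(i):=\sum_jW_{ij}|f(i)-f(j)|^2 .
\]
We also use $\Gamma f$ when $f$ takes values in a Hilbert space. The Green kernel is
\[
G:=\sum_{n\ge0}\beta^{n+1}W^n ,
\]
so that $(1+\lambda)G(i,j)$ is the expected number of visits to $j$ starting from $i$.

There are two cases. If $\lambda=0$ and $W$ is recurrent, then $q_\lambda\equiv0$ and $G\equiv\infty$, and we use the convention $\infty\cdot0=0$. Otherwise all entries of $G$ are finite and $q:=q_\lambda(u,v)>0$. By the strong Markov property, the expected number of successive round trips that the walk completes, starting from either $u$ or $v$, is then
\begin{equation}\label{eq:trips}
\sum_{n\ge1}(1-q)^n=\frac{1-q}{q}.
\end{equation}

\begin{lemma}\label{lemma:green}
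Let $f:I\to[0,b]$.
\begin{itemize}
\item[(1)] If $g,h\ge0$ are bounded, and $g\le h+Lf$ or $g\le h-Lf$, then $Gg\le Gh+b$.
\item[(2)] $\Gamma f\le 2fLf-L(f^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
The partial sums $G_n:=\sum_{k<n}\beta^{k+1}W^k$ satisfy $G_nLf=f-\beta^nW^nf$, which lies in $[-b,b]$. Applying $G_n$ and letting $n\to\infty$ proves (1). For (2), expanding both sides shows that $2fLf-L(f^2)=\Gamma f+\lambda f^2$.
\end{proof}

\section{Approximate knowledge of local averages and agreement}

\subsection{The agreement theorems}

The following two theorems are the main results of this paper.

\begin{theorem}\label{theo:main}
Let $W$ be a network, $u\ne v$ individuals, $V>0$, $\epsilon\ge0$, and $\lambda:=\sqrt{\epsilon/V}$.
\begin{itemize}
\item[(1)] If $W$ is reversible, then every $\epsilon$-informed structure with $\Var(X)=V$ satisfies
\[
\E[(X_u-X_v)^2]\le\frac52\,V q_\lambda(u,v).
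\]
\item[(2)] For every $W$, there is an $\epsilon$-informed structure with $X$ bounded, $\Var(X)=V$, and
\[
\E[(X_u-X_v)^2]\ge\frac1{33}\,V q_\lambda(u,v).
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{theo:dichotomy}
Let $W$ be a network, not necessarily reversible.
\begin{itemize}
\item[(1)] If $W$ is recurrent, then in every $0$-informed structure all posteriors coincide almost surely.
\item[(2)] If $W$ is transient, then there is a $0$-informed structure in which $X$ is the indicator of an event and, almost surely, no two posteriors coincide.
\end{itemize}
\end{theorem}

We prove the first parts in Section~\ref{sec:upper} and the second parts in Section~\ref{sec:lower}.

\subsection{Bounding disagreement}\label{sec:upper}

We first show that the walk meets a bounded amount of disagreement during its life.

\begin{lemma}\label{lemma:energy}
If $\gamma_i\le\lambda V$ for all $i$, then $GD\le3V$.
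\end{lemma}

\begin{proof}
Let $f:=V-e$, which takes values in $[0,V]$. By~\eqref{eq:identity},
\[
D=2\gamma+f-Wf\le2\lambda V+Lf .
\]
The kernel $G$ maps the constant $2\lambda V$ to $2V$ if $\lambda>0$, and to $0$ if $\lambda=0$. The claim follows from Lemma~\ref{lemma:green}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dichotomy}(1)]
By Lemma~\ref{lemma:identity}, $\gamma=0$. Hence $GD\le3V$ for $\lambda=0$. As $G\equiv\infty$, we get $D=0$, and irreducibility gives the claim.
\end{proof}

To compare distant individuals, we use Dirichlet's principle (see Lyons and Peres~\cite[Chapter~2]{LyPe16}). It states that, on a finite connected graph with symmetric conductances $C_{ij}$, every real function $f$ satisfies
\begin{equation}\label{eq:dirichlet}
\Big(\sum_jC_{uj}\phi(j)\Big)|f(u)-f(v)|^2\le\frac12\sum_{i,j}C_{ij}|f(i)-f(j)|^2 .
\end{equation}
Here $\phi(j)$ is the probability that the walk with transition probabilities proportional to $C$, started at $j$, visits $v$ before $u$. Summing over coordinates extends~\eqref{eq:dirichlet} to functions with values in a Hilbert space.

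\begin{lemma}\label{lemma:trip}
Let $W$ be reversible, $q:=q_\lambda(u,v)$, and let $f$ be a bounded function from $I$ to a Hilbert space with $G\Gamma f(u)<\infty$. Then,
\[
(1-q)\,|f(u)-f(v)|^2\le\frac q2\,G\Gamma f(u).
\]
\end{lemma}

\begin{proof}
If $G\equiv\infty$, then $\Gamma f=0$ and $f$ is constant. Assume therefore that $G$ is finite. Let $J\subseteq I$ be a finite set containing a path from $u$ to $v$, and kill the walk also when it leaves $J$. For this walk, let $N(i,j)$ be the expected number of visits to $j$ from $i$, let $k_i$ be the probability of visiting $u$ from $i$, and let $q_J$ be the probability of a failed round trip. Let $p$ be the probability that, started at $u$, it reaches $v$ before returning to $u$.

On $\{i\in J:k_i>0\}$, consider the conductances $C_{ij}:=\beta c_iW_{ij}k_ik_j$. They are symmetric and define a connected graph. For $i\ne u$ we have $\sum_j\beta W_{ij}k_j=k_i$, so the associated walk moves from $i$ to $j$ with probability $\beta W_{ij}k_j/k_i$. These ratios telescope along any path from $j$ to $v$ that avoids $u$. As $k_u=1$, it follows that $\sum_jC_{uj}\phi(j)=c_u\,p\,k_v$. Using $k_j\le1$ in~\eqref{eq:dirichlet}, we obtain
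\[
c_u\,p\,k_v\,|f(u)-f(v)|^2\le\frac\beta2\sum_{i\in J}c_ik_i\,\Gamma f(i).
\]
We multiply by $N(u,u)/c_u$. By reversibility, $c_ik_iN(u,u)=c_iN(i,u)=c_uN(u,i)$, and $\beta N\le G$. Hence,
\[
N(u,u)\,p\,k_v\,|f(u)-f(v)|^2\le\frac12\,G\Gamma f(u).
\]
The factor $N(u,u)pk_v$ is the expected number of excursions from $u$ back to $u$ that visit $v$. As in~\eqref{eq:trips}, it equals $(1-q_J)/q_J$. When $J$ increases to $I$, $q_J$ decreases to $q$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:upper}
If $W$ is reversible and $\gamma_i\le\lambda V$ for all $i$, then $\|X_u-X_v\|^2\le\frac52Vq_\lambda(u,v)$.
\end{prop}

\begin{proof}
The function $f(i):=X_i$ has $\Gamma f=D$. Lemmas~\ref{lemma:energy} and~\ref{lemma:trip} give $(1-q)\|X_u-X_v\|^2\le\frac32Vq$, and Lemma~\ref{lemma:identity} gives $q\|X_u-X_v\|^2\le Vq$. We add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
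By Lemma~\ref{lemma:identity}, $\gamma_i\le\sqrt{V\epsilon}=\lambda V$, so Proposition~\ref{prop:upper} applies.
\end{proof}

\subsection{Constructing disagreement}\label{sec:lower}

The next proposition is a converse to Lemma~\ref{lemma:energy}. Any pattern of differences that satisfies a bound of the same kind can be realized by posteriors.

\begin{prop}\label{prop:construction}
Assume that $G$ is finite, and let $\theta:I\to\R$ be bounded with $G\Gamma\theta\le\frac12$ everywhere. Then, there is a $\lambda^2$-informed structure with $|X|\le\sqrt3$, $\Var(X)=1$, and
\[
\|X_i-X_j\|^2\ge\frac34\sin^2\frac{\theta_i-\theta_j}{2}\qquad\text{for all }i,j .
\]
Whenever the right-hand side is positive, $X_i\ne X_j$ almost surely.
\end{prop}

\begin{proof}
We describe a family of structures indexed by functions $w:I\to[0,\frac14]$, and then choose $w$ by a fixed point argument.

Let $\omega$ be uniformly distributed on the sphere of radius $\sqrt3$ in $\R^3$, so that $x\mapsto\langle x,\omega\rangle$ is an isometry from $\R^3$ into $L_2(\Omega)$. Let $X$ be the first coordinate of $\omega$. Given $w$, put
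\[
z_i:=\tfrac12-w_i,\qquad\rho_i:=\sqrt{z_i(1-z_i)},\qquad r_i:=(z_i,\ \rho_i\cos\theta_i,\ \rho_i\sin\theta_i),
\]
and let $\G_i$ be generated by the orthogonal projection of $\omega$ onto the plane $r_i^\perp$. The law of $\omega$ is invariant under reflection in this plane. Therefore, for all $x\in\R^3$,
\begin{equation}\label{eq:projection}
\langle x,\omega\rangle-\E[\langle x,\omega\rangle|\G_i]=\frac{\langle x,r_i\rangle}{|r_i|^2}\,\langle r_i,\omega\rangle .
\end{equation}
As $|r_i|^2=z_i$, this gives $X-X_i=\langle r_i,\omega\rangle$ and $e_i=z_i$. In particular, $X_i-X_j=\langle r_j-r_i,\omega\rangle$, which is almost surely nonzero if $r_i\neq r_j$. The local average $M_i$ is also linear in $\omega$, so~\eqref{eq:projection} gives
\begin{equation}\label{eq:informed}
\E[\Var(M_i|\G_i)]=\gamma_i^2/e_i\le4\gamma_i^2 .
\end{equation}
Furthermore,
\[
|r_i-r_j|^2=(z_i-z_j)^2+(\rho_i-\rho_j)^2+4\rho_i\rho_j\sin^2\frac{\theta_i-\theta_j}2 .
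\]
On $[\frac14,\frac12]$, the function $\sqrt{z(1-z)}$ is $1$-Lipschitz and takes values in $[\frac{\sqrt3}4,\frac12]$. This proves the lower bound in the proposition, for every $w$. It also shows that the disagreement function of the structure, which we denote by $D[w]$, satisfies
\begin{equation}\label{eq:Dw}
D[w]\le2\,\Gamma w+\tfrac14\,\Gamma\theta .
\end{equation}

It now suffices to find $w:I\to[0,\frac14]$ with
\begin{equation}\label{eq:fixed}
Lw=D[w].
\end{equation}
Indeed, then $We-e=w-Ww=D[w]-\lambda w$. Comparing with~\eqref{eq:identity}, we find $2\gamma=\lambda w$, and by~\eqref{eq:informed} the structure is $\lambda^2$-informed.

Let $J\subseteq I$ be finite, and let $G_J\le G$ be the Green kernel formed with the restriction of $W$ to $J\times J$. For any function $g$ on $J$, the function $G_Jg$, extended by zero, is the unique $f$ that vanishes outside $J$ and satisfies $Lf=g$ on $J$. Consider the nonempty, compact, convex, finite-dimensional set
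\[
\mathcal K:=\{w:I\to[0,\tfrac14]\ :\ w=0\text{ outside }J,\ \ Lw\ge0\text{ on }J\}.
\]
For $w\in\mathcal K$, Lemma~\ref{lemma:green}(2) gives $\Gamma w\le\frac12Lw-L(w^2)$ on $J$, and hence
\[
G_J\Gamma w\le\tfrac12w-w^2\le\tfrac1{16}.
\]
By~\eqref{eq:Dw}, $0\le G_JD[w]\le\frac18+\frac18=\frac14$. Also, $LG_JD[w]=D[w]\ge0$ on $J$. Thus $w\mapsto G_JD[w]$ maps $\mathcal K$ into itself. It is continuous by dominated convergence, so Brouwer's theorem provides a fixed point $w_J$, which solves~\eqref{eq:fixed} on $J$.

Let $J$ increase to $I$. Along a subsequence, $w_J$ converges pointwise to a function $w$. By dominated convergence, $w$ solves~\eqref{eq:fixed} on all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(2)]
By scaling, assume $V=1$. If $q:=q_\lambda(u,v)=0$, trivial $\sigma$-algebras suffice. Otherwise $G$ is finite. Let $h(i)$ be the probability that the killed walk started at $i$ visits $v$, and does so before any visit to $u$. Then $h(u)=0$, $h(v)=1$, and $Lh=0$ outside $\{u,v\}$. Call a visit to $v$ \emph{final} if the walk does not come back to $v$ without first visiting $u$. If $p$ is the probability that a given visit is final, then $Lh(v)=(1+\lambda)p$. By both parts of Lemma~\ref{lemma:green}, and since $G(i,v)\le G(v,v)$,
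\[
G\Gamma h\le2p(1+\lambda)G(v,v)+1 .
\]
The number $p(1+\lambda)G(v,v)$ is the expected number of final visits of the walk started at $v$. This walk visits $v$ finitely often. It therefore makes one final visit for each completed round trip, and one more. By~\eqref{eq:trips}, the expectation is $1/q$, and so $G\Gamma h\le3/q$.

We apply Proposition~\ref{prop:construction} to $\theta:=h\sqrt{q/6}$. Using $\sin^2x\ge x^2(1-x^2/3)$, we obtain
\[
\|X_u-X_v\|^2\ge\frac34\sin^2\sqrt{\frac q{24}}\ge\frac q{32}\cdot\frac{71}{72}\ge\frac q{33}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dichotomy}(2)]
Let $\lambda=0$. By Minkowski's inequality, $|\theta|_*:=\sup_i\sqrt{G\Gamma\theta(i)}$ is countably subadditive. By Lemma~\ref{lemma:green}, the indicator of a point $j$ satisfies $|\mathbf 1_j|_*^2\le2G(j,j)+1<\infty$. Choose distinct numbers $\theta_j\in(0,1)$ with $\sum_j\theta_j|\mathbf 1_j|_*\le1/\sqrt2$. Proposition~\ref{prop:construction} then gives a $0$-informed structure in which almost surely no two posteriors coincide.

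To pass to an event, adjoin an independent variable $U$, uniform on $[-\sqrt3,\sqrt3]$, and let $A:=\{U\le X\}$. Then $\P(A|\G_i)=\frac12+X_i/(2\sqrt3)$, so both properties are preserved.
\end{proof}

\subsection{Comparison with the bound for two individuals}

For two individuals who listen to each other, $q_\lambda=1-(1+\lambda)^{-2}$, which is of order $\lambda$ for $\lambda\le1$. Theorem~\ref{theo:main} thus recovers the order $\sqrt{\epsilon V}$ of~\cite{PaScTo26}. More generally, let $K(u,v)$ be the expected duration of a round trip on a finite reversible network. Since $1-\beta^n\le n\lambda$, every $\epsilon$-informed structure satisfies
\[
\E[(X_u-X_v)^2]\le\frac52\,K(u,v)\sqrt{\epsilon V}.
\]
On large networks, the dependence on $\epsilon$ can be quite different.

\begin{example}\label{ex:lattice}
Let $W$ be the simple random walk on $\Z^d$, let $u,v$ be neighbors, and let $V=1$. By symmetry, $F(u,v)=F(v,u)$ and $(1+\lambda-F(v,u))G(u,u)=1$. Hence $q_\lambda(u,v)$ is within a factor $2$ of $1/G(u,u)-\lambda$. Moreover, $G(u,u)$ is the mean of
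\[
\Big(\lambda+1-\frac1d\sum_{k=1}^d\cos x_k\Big)^{-1}
\]
over $x\in[-\pi,\pi]^d$. As $\epsilon\to0$, the largest mean squared disagreement between neighbors is therefore of order
\[
\epsilon^{1/4}\quad(d=1),\qquad\frac1{\log(1/\epsilon)}\quad(d=2),\qquad1\quad(d\ge3).
\]
On the finite torus $(\Z/n\Z)^d$, the value $G(u,u)$ is at least that on $\Z^d$. For $d\le2$, the upper bounds thus hold uniformly in $n$. For $d\ge3$, the mean over the discrete frequencies gives $G(u,u)\le C_d+1/(\lambda n^d)$. An error as small as $\epsilon=n^{-2d}$ then allows two neighbors to disagree by an amount that does not vanish as $n\to\infty$.
\end{example}

\begin{remark}
Reversibility cannot be dropped from Theorem~\ref{theo:main}(1). On the directed cycle of length $2n$ with $\lambda=n^{-2}$, we have $q_\lambda\le2/n$. Let $\theta_i$ be $\sqrt{\lambda/2}$ times the undirected distance from $u$ to $i$. Then $G\Gamma\theta=\frac12$, and Proposition~\ref{prop:construction} gives a disagreement of constant order between $u$ and the opposite vertex.
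\end{remark}

\section{Dialogues and exact convergence of posteriors}

\subsection{Communication with noise}

Each individual $i$ now has a filtration $(\G_{i,t})_{t\ge0}$, and $\G_{i,\infty}$ is generated by its union. We add the index $t$ to the quantities of Section~2, and put $\mathcal H_t:=\sigma(X)\vee\bigvee_j\G_{j,t}$.

\begin{definition}\label{def:dialogue}
The filtrations form a \emph{dialogue with noise levels $(s_t)$} if there are random variables $\eta_{i,t}$ such that, for all $i$ and $t$:
\begin{itemize}
\item the message $M_{i,t}+\eta_{i,t}$ is $\G_{i,t+1}$-measurable,
\item $\E[\eta_{i,t}|\mathcal H_t]=0$ and $\E[\eta_{i,t}^2]\le s_t^2$.
\end{itemize}
The dialogue is \emph{closed} if $\G_{i,t+1}$ is generated by $\G_{i,t}$ and this message. It \emph{reaches consensus} if the almost sure limits $X_{i,\infty}=\lim_tX_{i,t}$, which exist by martingale convergence, all coincide.
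\end{definition}

\begin{remark}
Centered noise that is independent of $X$ and of the past is admissible, and it may be correlated across individuals. In~\cite{PaScTo26}, only the variance of the noise is restricted. Exact consensus needs some further condition, since the noise $\eta_{i,t}=\E[X]-M_{i,t}$ erases every message.
\end{remark}

\begin{theorem}\label{theo:consensus}
Let $W$ be a network and $(s_t)$ a sequence of positive numbers. The following conditions are equivalent:
\begin{itemize}
\item[(1)] Every dialogue with noise levels $(s_t)$ reaches consensus.
\item[(2)] Every closed dialogue about an event, with independent centered Gaussian noise of variances $s_t^2$, reaches consensus.
\item[(3)] $W$ is recurrent and $\sum_ts_t^{-2}=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (3), and fix $i$. By martingale convergence and dominated convergence, $M_{i,t}\to M_{i,\infty}$ in $L_2(\Omega)$. Each $\eta_{i,t}$ is $\mathcal H_{t+1}$-measurable, so these variables are orthogonal for different $t$. With $S_T:=\sum_{t<T}s_t^{-2}$, we get
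\[
\Big\|\frac1{S_T}\sum_{t<T}s_t^{-2}(M_{i,t}+\eta_{i,t})-M_{i,\infty}\Big\|\le\frac1{S_T}\sum_{t<T}s_t^{-2}\|M_{i,t}-M_{i,\infty}\|+\frac1{\sqrt{S_T}}\longrightarrow0 .
\]
Thus $M_{i,\infty}$ is $\G_{i,\infty}$-measurable. The limit structure is $0$-informed, and Theorem~\ref{theo:dichotomy}(1) gives (1).

It remains to show that (2) fails when (3) does. If $W$ is transient, start from the structure of Theorem~\ref{theo:dichotomy}(2). By induction, each message is the sum of a quantity that its recipient already knows and independent noise. The posteriors never change, and there is no consensus.

If $\sum_ts_t^{-2}<\infty$, let $X\in\{0,1\}$ be a fair coin. Let $u$ know $X$, let all others start with no information, and fix $v\ne u$. Consider the $(\mathcal H_T)$-martingale
\[
\Lambda_T:=\exp\Big(-\sum_{t<T}\frac{M_{v,t}\,\eta_{v,t}}{s_t^2}-\sum_{t<T}\frac{M_{v,t}^2}{2s_t^2}\Big).
\]
As $0\le M_{v,t}\le1$, we have $\E[\Lambda_T^2]\le\exp(\sum_ts_t^{-2})$, and both series converge almost surely. Hence $\Lambda_\infty$ is the density of a probability measure equivalent to $\P$. Under that measure, $X$ is still a fair coin, and each message $M_{v,t}+\eta_{v,t}$ is Gaussian and independent of $\mathcal H_t$. So $X$ is independent of $\G_{v,\infty}$ under an equivalent measure, and $X_{v,\infty}$ cannot equal $X=X_{u,\infty}$ almost surely.
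\end{proof}

\begin{remark}
Under (3), the common limit is measurable for every individual. It is thus common information in Nielsen's~\cite{Ni84} sense, although no message need ever be received exactly.
\end{remark}

\subsection{The number of rounds}

We now take a constant noise level $s\ge0$.

\begin{theorem}\label{theo:rate}
Consider a dialogue with noise level $s$.
\begin{itemize}
\item[(1)] Suppose that $W$ has a stationary probability distribution $\pi$, as every finite network does, and let
\[
\bar D_t:=\sum_{i,j}\pi_iW_{ij}\,\E[(X_{i,t}-X_{j,t})^2].
\]
For every $\alpha>0$, there are at most $4V(\alpha^2+s^2)/\alpha^4$ times $t$ with $\bar D_t>\alpha^2$.
\item[(2)] Suppose that $W$ is reversible. For $T\ge1$, $\lambda:=\sqrt{(1+s^2/V)/T}$, and all $u\neq v$,
\[
\frac1T\sum_{t<T}\E[(X_{u,t}-X_{v,t})^2]\le\frac52\,Vq_\lambda(u,v).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The variable $Y:=M_{i,t}-X_{i,t}+\eta_{i,t}$ is $\G_{i,t+1}$-measurable. The noise is orthogonal to all $\mathcal H_t$-measurable variables, and $\|M_{i,t}-X_{i,t}\|^2\le D_{i,t}$ by convexity. Hence $\|Y\|^2\le D_{i,t}+s^2$ and
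\[
\gamma_{i,t}=\E[(X-X_{i,t})Y]=\E[(X_{i,t+1}-X_{i,t})Y].
\]
Since $\|X_{i,t+1}-X_{i,t}\|^2=e_{i,t}-e_{i,t+1}$, it follows that
\begin{equation}\label{eq:gain}
\gamma_{i,t}^2\le(e_{i,t}-e_{i,t+1})(D_{i,t}+s^2).
\end{equation}

For (1), averaging~\eqref{eq:identity} with respect to $\pi$ gives $\bar D_t=2\sum_i\pi_i\gamma_{i,t}$. Let $\bar e_t:=\sum_i\pi_ie_{i,t}$. By~\eqref{eq:gain} and the Cauchy--Schwarz inequality,
\[
\bar D_t^2\le4(\bar e_t-\bar e_{t+1})(\bar D_t+s^2).
\]
The sequence $\bar e_t$ is nonincreasing and lies in $[0,V]$. Whenever $\bar D_t>\alpha^2$, it drops by at least $\alpha^4/(4(\alpha^2+s^2))$, which proves (1).

For (2), adjoin an independent time $\tau$, uniform on $\{0,\dots,T-1\}$. Consider the static structure in which individual $i$ knows $\tau$ and, on $\{\tau=t\}$, has the information $\G_{i,t}$. By~\eqref{eq:gain} and $D_{i,t}\le V$, this structure has
\[
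\gamma_i=\frac1T\sum_{t<T}\gamma_{i,t}\le\sqrt{\frac{V(V+s^2)}T}=\lambda V .
\]
The claim follows from Proposition~\ref{prop:upper}.
\end{proof}

The bound in (1) is optimal in both $\alpha$ and $s$. As in Aaronson's~\cite{Aa05} noiseless example, we use a chain in which each revelation makes a new piece of private information relevant. The statement concerns dialogues in which posteriors are announced. It is not a lower bound for arbitrary communication protocols.

\begin{prop}\label{prop:slow}
There is a constant $c>0$ with the following property. For all $\alpha\in(0,\frac1{10}]$ and $s\ge0$, there is a dialogue between two individuals, with $W_{12}=W_{21}=1$, $\Var(X)\le1$, and i.i.d.\ noise bounded by $s$, such that
\[
\E[(X_{1,t}-X_{2,t})^2]>\alpha^2\qquad\text{for all }t\le c\,(\alpha^2+s^2)/\alpha^4 .
\]
In this dialogue, both individuals hear both noisy messages and learn nothing else.
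\end{prop}

\begin{proof}
Put $a:=2\alpha$, $n:=\lfloor1/(2a^2)\rfloor$ and $m:=\lfloor s/a\rfloor$. Assume first that $m\ge7$, and put $p:=40/m^2<1$ and $b:=ap/2$. Let $\xi_k,\kappa_k$, $1\le k\le n$, be independent fair signs, and let $\kappa_0:=1$. Individual $1$ owns the odd indices and individual $2$ the even ones. Initially, each knows the pairs $(\xi_k,\kappa_k)$ that she owns. Let
\[
X:=\sum_{k=1}^n\kappa_{k-1}(a\xi_k+b\kappa_k),
\]
so that $\Var(X)=n(a^2+b^2)\le1$. Each noise variable is an independent copy of $a(2Z-m)+U$, where $U$ is uniform on $[-a/2,a/2]$, and $Z$ is independent of $U$ with
\[
\P(Z=j)=\frac2m\sin^2\frac{\pi j}m,\qquad1\le j\le m-1 .
\]
The noise is symmetric and bounded by $am\le s$. Moreover,
\begin{equation}\label{eq:affinity}
\sum_j\sqrt{\P(Z=j)\P(Z=j+1)}=\cos(\pi/m).
\end{equation}

We claim that the dialogue passes through publicly known stages $k=1,\dots,n$, with the following properties. In stage $k$, the history of messages determines $\kappa_1,\dots,\kappa_{k-1}$. Given the history, the vectors $(\xi_j)_{j\le k,\,j\text{ odd}}$ and $(\xi_j)_{j\le k,\,j\text{ even}}$ and the signs $\kappa_k,\dots,\kappa_n,\xi_{k+1},\dots,\xi_n$ are independent, and these signs are fair.

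This holds at time $0$ with $k=1$. If it holds at time $t$, then the terms of $X$ with index above $k$ have conditional mean zero for both individuals. Up to adding a function of the history, the posterior of individual $i$ is therefore
\begin{equation}\label{eq:posterior}
aS_i+b\kappa_{k-1}\kappa_k\mathbf 1_{\{i\text{ owns }k\}},\qquad S_i:=\sum_{j\le k,\ i\text{ owns }j}\kappa_{j-1}\xi_j .
\end{equation}
Her message is then the sum of $a(S_i+2Z-m)$, which lies in a known coset of $2a\Z$, and a remainder in $(-a,a)$. Hearing the message is equivalent to hearing these two parts separately. The first part depends only on her own $\xi_j$ with $j\le k$ and on $Z$. The remainder is $U$ if she does not own $k$, and $b\kappa_{k-1}\kappa_k+U$ if she does. In the latter case, whatever $\kappa_k$ is, its absolute value exceeds $a/2-b$ with probability $2b/a=p$. When this happens, $\kappa_k$ is revealed and the stage ends. Otherwise, the remainder is uniform on $[-a/2+b,a/2-b]$ and carries no information. This proves the claim, and shows that each round ends the current stage with conditional probability $p$.

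Fix $t$, and let $B$ be the event that stage $n$ has not ended by time $t$. On $B$, let $k$ be the current stage and $A$ the number of rounds already spent in it. Then $\P(B)\ge1-tp/n$ by Markov's inequality, and
\[
\E[A\mathbf 1_B]\le\sum_{l\ge1}(1-p)^l\le1/p .
\]
By~\eqref{eq:posterior} and conditional independence, the variance of $X_{1,t}-X_{2,t}$ given the history is at least $a^2$ times that of $S_i$, where $i$ owns $k$. Its expectation can only decrease if we condition also on all $\kappa_j$, all variables $U$, and all $\xi_j$ with $j\ne k$. The first two families determine $B$, $k$ and $A$. After this conditioning, the only information about $\xi_k$ consists of $A$ independent observations of $\kappa_{k-1}\xi_k+2Z$.

If an observation has probability mass functions $f_+$ and $f_-$ under the two values of a fair sign, then the expected conditional variance of the sign is
\[
\sum\frac{2f_+f_-}{f_++f_-}\ge\Big(\sum\sqrt{f_+f_-}\Big)^2,
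\]
by the Cauchy--Schwarz inequality. By~\eqref{eq:affinity}, the right-hand side is here $\cos^{2A}(\pi/m)\ge1-A\pi^2/m^2$. For $t\le n/(2p)$, we conclude that
\[
\E[(X_{1,t}-X_{2,t})^2]\ge a^2\Big(1-\frac{tp}n-\frac{\pi^2}{40}\Big)>\frac{a^2}4=\alpha^2 .
\]
As $s\ge14\alpha$, the number $n/(2p)=nm^2/80$ is at least a constant multiple of $(\alpha^2+s^2)/\alpha^4$.

If $m<7$, then $s<14\alpha$. We take $b:=a/4$ and no noise. Now every round ends a stage, so $A=0$, and the mean squared disagreement is at least $a^2$ for all $t<n$. Here $n$ is at least a constant multiple of $(\alpha^2+s^2)/\alpha^4$.
\end{proof}

With many individuals, the exponent $4$ is attained by an ordinary poll with Gaussian noise, through the slow learning described by Vives~\cite{Vi93}.

\begin{example}
Let $n\ge3$ be odd, $W_{ij}=1/n$, and $\alpha:=1/n$. Let $X$ be a fair sign. A uniformly random set of $(n+1)/2$ individuals receives the signal $X$, and the others receive $-X$. In each round, all hear the average posterior with the same standard Gaussian error, drawn independently across rounds.

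By induction, the average posterior depends only on $X$ and the past messages. If $x_t$ is the expectation of $X$ given these messages, the two posteriors held at time $t$ are $(x_t\pm\alpha)/(1\pm\alpha x_t)$. Their difference $g_t$ lies between $2\alpha(1-x_t^2)$ and $2\alpha$. The mean of the next message differs by $\alpha g_t\le2\alpha^2$ between the two values of $X$. The relative entropy between the two laws of the first $t$ messages is thus at most $2\alpha^4t$. Their total variation distance equals $\E|x_t|$, so Pinsker's inequality gives $\E[x_t^2]\le\E|x_t|\le\alpha^2\sqrt t$. For all $t\le\alpha^{-4}/16$,
\[
\bar D_t=\frac{1-\alpha^2}2\,\E[g_t^2]\ge\frac49\cdot4\alpha^2\cdot\frac9{16}=\alpha^2 .
\]
\end{example}

\end{document}
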